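\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Exact stability threshold and optimal particle approximation for a selfconsistent Vlasov-Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
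\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\maketitle

\begin{abstract}
We determine, in dimension at least two, the exact range of parameters in which Vlasov-Fokker-Planck equations with monotone friction, perturbed harmonic confinement and Lipschitz interaction are exponentially stable in Wasserstein distance. We also find the best exponent. In this whole range, and for initial data with three moments, the law of $k$ out of $N$ interacting particles is within $O(k^2/N^2)$ of its mean field limit, uniformly in time, in relative entropy and in squared Wasserstein distance. The range, the rate and the number of moments are optimal. The particle estimate extends to displacement monotone mean field diffusions without any smallness of the interaction, which answers a question of Arnese and Lacker.
\end{abstract}

\section*{Introduction and main results}

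This paper concerns the Vlasov-Fokker-Planck equation
\begin{equation}\label{eq:vfp}
\partial_t f_t+v\cdot\nabla_x f_t=\Delta_v f_t+\nabla_v\cdot\Big(\big(A(v)+B(x)+C*\rho[f_t](x)\big)f_t\Big),\qquad t>0,\ x,v\in\rr^d .
\end{equation}
Here $\rho[f_t]$ is the position marginal of the probability measure $f_t$, and $A$, $B$, $C$ are the friction, confinement and interaction forces. They need not derive from potentials. By a solution we mean the flow of laws $f_t$ of a process $Z_t=(X_t,V_t)$ such that
\begin{equation}\label{eq:sde}
dX_t=V_t\,dt,\qquad dV_t=-\big(A(V_t)+B(X_t)+C*\rho[f_t](X_t)\big)dt+\sqrt2\,dW_t ,
\end{equation}
where $W$ is a Brownian motion. We work in the class introduced by F.~Bolley, A.~Guillin and F.~Malrieu~\cite{BGM}.

\medskip\noindent
{\bf Assumption $(\cA)$.} There are constants $\alpha\geq\alpha'>0$, $\beta>0$ and $\gamma,\delta\geq0$ such that
\begin{itemize}
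\item $A$ is $\alpha$-Lipschitz and $(v-w)\cdot(A(v)-A(w))\geq\alpha'|v-w|^2$ for all $v,w$;
\item $B(x)=\beta x+D(x)$, where $D$ is $\delta$-Lipschitz;
\item $C$ is odd and $\gamma$-Lipschitz.
\end{itemize}
We set $\eta=\gamma+\delta$.

\medskip

Let $d_1,d_2$ be the Wasserstein distances of order $1$ and $2$, and $\cP_2$ the set of probability measures with a finite second moment. Since the coefficients are Lipschitz, \eqref{eq:sde} is well posed for $f_0\in\cP_2$, and all initial data below are taken in this set. The main theorem of~\cite{BGM} says that, for $\gamma$ and $\delta$ small enough, the quantity
$$
\ell(t)=\sup_{f_0\neq\bar f_0}\frac{d_2(f_t,\bar f_t)}{d_2(f_0,\bar f_0)}
$$
decays exponentially. It follows that there is a unique equilibrium, and that it attracts all solutions.

This result has been extended in several directions. A.~Guillin, P.~Le Bris and P.~Monmarch\'e~\cite{GLM}, K.~Schuh~\cite{Schuh}, and X.~Huang, E.~Kopfer, P.~Monmarch\'e and P.~Ren~\cite{HKMR} allow forces which confine only at large distance, under sufficient smallness conditions on the interaction. For linear friction and potential forces, entropy methods give convergence to equilibrium at any friction~\cite{GM,CLRW}. The work closest to ours is due to P.~Monmarch\'e~\cite{Mon}. For $A(v)=\alpha v$, $C=0$ and a confinement potential with Hessian between $\beta-\delta>0$ and $\beta+\delta$, he shows that $\alpha>\sqrt{\beta+\delta}-\sqrt{\beta-\delta}$ is the sharp condition for the drift to contract some fixed Euclidean norm. This does not decide whether $\ell(t)$ decays when the condition fails.

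Here we find the exact threshold and the exact rate for the class $(\cA)$. Let $\alpha_\pm=(\alpha\pm\alpha')/2$ and
$$
\Lambda_1=\{a\in\cc:\ |a|\leq\alpha,\ \Re a\geq\alpha'\},\qquad
\Lambda_2=\{a\in\cc:\ |a-\alpha_+|\leq\alpha_-\}\subset\Lambda_1 .
$$
The first set corresponds to general friction forces and the second to gradient ones. For $\Lambda$ equal to either of them, define
\begin{align}
\lambda&=-\max\big\{\Re\zeta:\ \zeta^2+a\zeta+\beta+c=0\ \text{ for some }a\in\Lambda,\ c\in\cc,\ |c|\leq\eta\big\},\label{eq:lambda}\\
\eta_*&=\min\big\{|\beta-\omega^2+i\omega a|:\ \omega\in\rr,\ a\in\Lambda\big\}>0.\label{eq:eta}
\end{align}

\begin{thm}\label{th:main}
Assume $(\cA)$. Take $\Lambda=\Lambda_1$; if $A$ is a gradient, one may take $\Lambda=\Lambda_2$ instead. There is a constant $K$, depending only on $\alpha,\alpha',\beta$ and $\eta$, such that any two solutions of~\eqref{eq:vfp} satisfy
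\begin{equation}\label{eq:main}
d_2(f_t,\bar f_t)\leq K e^{-\lambda t}\,d_2(f_0,\bar f_0),\qquad t\geq0 .
\end{equation}
The only exception is the critically damped linear case $\eta=0$, $\alpha=\alpha'=2\sqrt\beta$, where $K$ is replaced by $K(1+t)$.

Moreover $\lambda>0$ if and only if $\gamma+\delta<\eta_*$. In that case \eqref{eq:vfp} has a unique stationary solution $\mu_\infty\in\cP_2$, and \eqref{eq:main} applies with $\bar f_t=\mu_\infty$.
\end{thm}

\begin{thm}\label{th:opt}
Let $\alpha\geq\alpha'>0$, $\beta>0$ and $\gamma,\delta\geq0$ be arbitrary.
\begin{enumerate}
\item[(i)] If $d\geq2$ and $\Lambda=\Lambda_1$, there are linear fields satisfying $(\cA)$ such that $\ell(t)\geq e^{-\lambda t}$ for all $t$.
\item[(ii)] If $d\geq3$ and $\Lambda=\Lambda_2$, there are smooth gradient fields $A,B,C$ satisfying $(\cA)$ such that $\ell(t)\geq e^{-\lambda t}$ for all $t$.
\item[(iii)] If $d\geq2$, $\Lambda=\Lambda_1$ and $\gamma+\delta\geq\eta_*$, there are linear fields satisfying $(\cA)$ for which \eqref{eq:vfp} has no stationary solution in $\cP_2$.
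\end{enumerate}
\end{thm}

The thresholds for $\Lambda_1$ and $\Lambda_2$ are respectively
\begin{equation}\label{eq:explicit}
\min_{\omega\geq0}\Big[\alpha'^2\omega^2+\big(\beta-\omega\sqrt{\alpha^2-\alpha'^2}-\omega^2\big)^2\Big]^{1/2}
\quad\text{and}\quad
\min_{\omega\geq0}\Big[\sqrt{(\beta-\omega^2)^2+\alpha_+^2\omega^2}-\alpha_-\omega\Big].
\end{equation}
When $\alpha=\alpha'$, both equal $\alpha\sqrt{\beta-\alpha^2/4}$ if $\alpha^2\leq2\beta$, and $\beta$ otherwise; for $\gamma=0$ we recover the condition of~\cite{Mon}. In the example $\alpha=\alpha'=\beta=1$ of~\cite{BGM}, the range $\eta<0.26$ becomes $\eta<\sqrt3/2$, and on this range $\lambda=1/2-\eta/\sqrt3$. The rates reported there are $1/3$ for $\eta=0$ and $0.27$ for $\eta=0.1$.

Theorem~\ref{th:opt} concerns the Wasserstein distance itself, so that no other coupling or equivalent metric can improve Theorem~\ref{th:main}. For instance, take $\alpha=\alpha'<\sqrt{2\beta}$, $\gamma=0$ and $\eta_*<\delta<\beta$ in (ii). We obtain a uniformly convex potential with bounded Hessian for which the usual kinetic Langevin semigroup has an exponentially \emph{growing} Lipschitz constant $\ell(t)$, although each solution converges to equilibrium. We do not determine the best rate for gradient fields in dimensions $1$ and $2$.

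\bigskip

We next consider the \emph{particle approximation}
\begin{equation}\label{eq:sys}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=-\Big(A(V^i_t)+B(X^i_t)+\frac1N\sum_{j=1}^NC(X^i_t-X^j_t)\Big)dt+\sqrt2\,dW^i_t,\qquad 1\leq i\leq N .
\end{equation}
The initial values $Z^i_0=(X^i_0,V^i_0)$ have law $f_0$, and they and the Brownian motions $W^i$ are all independent. Let $f^{(k,N)}_t$ be the law of $(Z^1_t,\dots,Z^k_t)$, let $\bar Z^i$ solve~\eqref{eq:sde} with data $(Z^i_0,W^i)$, and let $H(\cdot\,|\,\cdot)$ denote relative entropy.

For small $\gamma$ and $\delta$, it is shown in~\cite{BGM} that $\ee|Z^i_t-\bar Z^i_t|^2=O(1/N)$ uniformly in time, whence $d_2(f_t^{(k,N)},f_t^{\otimes k})^2=O(k/N)$. D.~Lacker~\cite{Lacker} discovered that, on bounded time intervals, the true order for the marginals of mean field diffusions is $k^2/N^2$. For Lipschitz interactions his result requires sub-Gaussian initial data. Time-uniform versions are proved in~\cite{LL,MRW,AL}, for nondegenerate noise and under an additional smallness condition on the interaction. For kinetic particles with smooth and weak interactions, sharp time-uniform bounds on correlations in weak norms are given in~\cite{BD}. We obtain the sharp rate in the whole range of Theorem~\ref{th:main}.

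\begin{thm}[Sharp time-uniform propagation of chaos]\label{th:chaos}
In the setting of Theorem~\ref{th:main}, let $\gamma+\delta<\eta_*$ and let $f_0$ have a finite moment of order $p\in[2,3]$. There is a constant $K$ such that, for all $1\leq k\leq N$ and $t\geq0$,
\begin{equation}\label{eq:chaos}
d_2\big(f^{(k,N)}_t,f_t^{\otimes k}\big)^2+H\big(f^{(k,N)}_t\,\big|\,f_t^{\otimes k}\big)\leq K\Big(\frac{k^2}{N^2}+\frac{k^{p/2}}{N^{p-1}}\Big),
\qquad \ee|Z^1_t-\bar Z^1_t|^2\leq\frac KN .
\end{equation}
In particular the first bound is $O(k^2/N^2)$ when $f_0$ has a finite third moment.
\end{thm}

The rate, the moment condition and the range are optimal in the following sense.

\begin{prop}\label{pr:lower}
Let $e_{k,N}=\sup_t\min\{d_2(f^{(k,N)}_t,f_t^{\otimes k})^2,\,H(f^{(k,N)}_t|f_t^{\otimes k})\}$. In (i) and (ii), take $d=1$, $A(v)=\alpha v$, $D=0$ and $C(x)=\gamma x$ with $\gamma>0$.
\begin{enumerate}
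\item[(i)] If $f_0$ is the Dirac mass at $0$, then $e_{k,N}\geq c\,k^2/N^2$ for some $c>0$ and all $k\leq N$.
\item[(ii)] For each $p\in[2,3]$ there is an $f_0$ with a finite moment of order $p$ such that $e_{1,N}\geq N^{1-p}(\log N)^{-5}$ for infinitely many $N$.
\item[(iii)] If $\gamma>0$ in Theorem~\ref{th:opt}(iii), the fields can be chosen so that, starting from the Dirac mass at $0$, $\sup_t d_2(f_t^{(1,N)},f_t)=\infty$ for every $N$.
\end{enumerate}
\end{prop}

Theorem~\ref{th:chaos} is a case of a general statement. Consider in $\rr^m$ the equations
\begin{equation}\label{eq:gen}
dZ^i_t=b(Z^i_t,\mu^N_t)\,dt+\sigma\,dW^i_t,\qquad d\bar Z^i_t=b(\bar Z^i_t,f_t)\,dt+\sigma\,dW^i_t ,
\end{equation}
where $\mu^N_t$ is the empirical measure of the $Z^i_t$, $f_t$ is the law of $\bar Z^i_t$, and the data $(Z_0^i,W^i)$ are as above.

\medskip\noindent
{\bf Assumption $(\cB)$.} Either $\sigma$ is a constant invertible matrix (the elliptic case), or $z=(x,v)$, $\sigma w=(0,\sqrt2\,w)$ and the $x$-component of $b(z,\mu)$ is $v$ (the kinetic case). Moreover there are $L,\kappa>0$ and a positive definite quadratic form $Q$, with scalar product $\langle\cdot,\cdot\rangle_Q$, such that
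\begin{gather}
|b(z,\mu)-b(z',\mu')|\leq L\big(|z-z'|+d_1(\mu,\mu')\big),\label{B1}\\
|\ee\,b(z,M)-b(z,\ee M)|\leq L\,\ee\,d_1(M,\ee M)^2,\label{B2}\\
\ee\big\langle b(Z,\Law Z)-b(\bar Z,\Law\bar Z),Z-\bar Z\big\rangle_Q\leq-\kappa\,\ee\,Q(Z-\bar Z)\label{B3}
\end{gather}
for all $z,z'\in\rr^m$ and $\mu,\mu'\in\cP_2$, all random probability measures $M$ with $\ee M\in\cP_2$, and all square integrable random vectors $Z,\bar Z$.

\begin{thm}\label{th:gen}
Under Assumption $(\cB)$, if $f_0$ has a finite moment of order $p\in[2,3]$, then \eqref{eq:chaos} holds for~\eqref{eq:gen}. The constant $K$ depends only on $m,\sigma,L,\kappa,Q,p$ and this moment.
\end{thm}

For pairwise interactions the left-hand side of~\eqref{B2} vanishes. More generally, \eqref{B2} holds if the second flat derivative $\delta^2_\mu b(z,\mu)(y,y')$ has a bounded mixed derivative $\nabla_y\nabla_{y'}$. Indeed, in the Taylor expansion around $\ee M$, the linear term has mean zero and the remainder is $O(d_1(M,\ee M)^2)$. Condition~\eqref{B3} is known as displacement monotonicity.

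In the elliptic case with $Q=|\cdot|^2$, M.~Arnese and D.~Lacker~\cite{AL} prove the time-uniform rate $k^2/N^2$ under~\eqref{B3} and three further hypotheses: $b$ has six bounded derivatives, $f_0$ is sub-Gaussian, and the Wasserstein derivative of $b$ is smaller than $\kappa/\sqrt3$. They ask whether the last one can be removed, and point out that this is open even for pairwise interactions (for Gibbs measures, see~\cite{RW}). Theorem~\ref{th:gen} removes it and weakens the other two.

\medskip

Theorem~\ref{th:main} is proved in Section~\ref{s:long} and Theorem~\ref{th:opt} in Section~\ref{s:opt}. Section~\ref{s:part} contains the proofs of Theorems~\ref{th:chaos} and~\ref{th:gen}, and Section~\ref{s:lower} that of Proposition~\ref{pr:lower}.

\section{Long time behaviour up to the threshold}\label{s:long}

As in~\cite{BGM}, we drive two solutions by the same Brownian motion and measure their difference with a quadratic form. We obtain the form by duality instead of guessing it. Separating Gram matrices in this way is a classical device of control theory, used for the Kalman-Yakubovich-Popov lemma in~\cite{Rantzer}, and \eqref{eq:eta} is a complex stability radius in the sense of~\cite{HP}.

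Call four vectors $(x,v,F,G)$ of a real Hilbert space \emph{admissible} if $|G|\leq\eta|x|$ and
$$
|F|\leq\alpha|v|,\quad F\cdot v\geq\alpha'|v|^2\quad\text{when }\Lambda=\Lambda_1,\qquad\qquad |F-\alpha_+v|\leq\alpha_-|v|\quad\text{when }\Lambda=\Lambda_2 .
$$
For such vectors we set $w=-F-\beta x-G$ and
$$
\Gamma=\begin{pmatrix}|x|^2&x\cdot v\\ x\cdot v&|v|^2\end{pmatrix},\qquad
\Gamma'=\begin{pmatrix}2\,x\cdot v&|v|^2+x\cdot w\\ |v|^2+x\cdot w&2\,v\cdot w\end{pmatrix}.
$$
Thus $\Gamma'$ is the derivative of $\Gamma$ when $x'=v$ and $v'=w$.

\begin{prop}\label{pr:form}
There is a positive definite $2\times2$ matrix $P$ such that
\begin{equation}\label{eq:form}
\tr\big(P(\Gamma'+2\lambda\Gamma)\big)\leq0
\end{equation}
for all admissible vectors in any Hilbert space. In the case $\eta=0$, $\alpha=\alpha'=2\sqrt\beta$, this holds with any smaller number in place of $\lambda$.
\end{prop}

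\begin{proof}
Admissibility is preserved by scaling and by orthogonal sums, so the pairs $(\Gamma,\Gamma')$ form a convex cone. Each pair is realized in $\rr^4$, so those with $\tr\Gamma=1$ form a compact convex set $\mathcal K$. Let $M=\left(\begin{smallmatrix}0&1\\-\beta&-\alpha_+\end{smallmatrix}\right)$. By~\eqref{eq:lambda}, its eigenvalues have real part at most $-\lambda$.

\smallskip
{\it Step 1. If $\mu>-\lambda$ and $(\Gamma,\Gamma')\in\mathcal K$, then $R=\Gamma'-2\mu\Gamma$ is not positive semidefinite.}
Suppose that it is. Then
$$
\Gamma_1=\int_0^\infty e^{-2\mu s}e^{sM}R\,e^{sM^T}ds
$$
is positive semidefinite, and $M\Gamma_1+\Gamma_1M^T-2\mu\Gamma_1=-R$. Write $\Gamma_1$ as the Gram matrix of two vectors $x_1,v_1$. The admissible vectors $(x_1,v_1,\alpha_+v_1,0)$ give the pair $(\Gamma_1,M\Gamma_1+\Gamma_1M^T)$. Adding this pair to $(\Gamma,\Gamma')$, we obtain admissible vectors with $(x,v)\neq0$ and $\Gamma'=2\mu\Gamma$, that is,
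$$
x\cdot v=\mu|x|^2,\qquad |v|^2+x\cdot w=2\mu\,x\cdot v,\qquad v\cdot w=\mu|v|^2 .
$$
The second equation rules out $x=0$, so we may assume $|x|=1$. Projecting $F$ and $G$ on the span of $x$ and $v$ preserves admissibility and these equations. Identify this span isometrically with $\rr$ or $\cc$, so that $x=1$ and $v=\zeta$. The equations become
$$
\Re\zeta=\mu,\qquad \Re w=\Re(\zeta^2),\qquad \Re(\bar\zeta w)=\Re(\bar\zeta\zeta^2).
$$
Hence $w-\zeta^2$ belongs to the span and is orthogonal to $x$ and $v$, so $w=\zeta^2$. By admissibility, $F=a\zeta$ with $a\in\Lambda$ and $G=c$ with $|c|\leq\eta$. Therefore $\zeta^2+a\zeta+\beta+c=0$ with $\Re\zeta>-\lambda$, which contradicts~\eqref{eq:lambda}.

\smallskip
{\it Step 2. Separation.}
For $\mu>-\lambda$, separate the compact convex set $\{\Gamma'-2\mu\Gamma:(\Gamma,\Gamma')\in\mathcal K\}$ from the cone of positive semidefinite matrices. This cone is self-dual, so we get a positive semidefinite $P_\mu$ of trace $1$ such that $\tr(P_\mu(\Gamma'-2\mu\Gamma))\leq0$ on $\mathcal K$. Any limit point $P$ as $\mu\downarrow-\lambda$ is positive semidefinite, has trace $1$ and satisfies~\eqref{eq:form}.

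\smallskip
{\it Step 3. Nondegeneracy.}
If $P$ is singular, then $\tr(P\Gamma)=|px+qv|^2$ for real numbers $(p,q)\neq0$, and \eqref{eq:form} reads
$$
(px+qv)\cdot(pv+qw)\leq-\lambda|px+qv|^2 .
$$
Since $x$ and $v$ are arbitrary, $q\neq0$, and we may take $q=1$. Apply this in $\cc$ to $(1,\zeta,a\zeta,c)$, and let $\zeta$ tend to $-p$ from every direction. We find $p^2-ap+\beta+c=0$ for all $a\in\Lambda$ and $|c|\leq\eta$. This forces $\eta=0$, then $p\neq0$, and then $\alpha=\alpha'$.

In this remaining case $F=\alpha v$ and $G=0$, so it suffices to have $PM+M^TP\leq-2\lambda P$. If $\alpha^2\neq4\beta$, choose a complex matrix $T$ such that $TMT^{-1}$ is diagonal, and take $P=\Re(T^*T)$. If $\alpha^2=4\beta$, a Jordan form with a small off-diagonal entry gives any rate below $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $(X,V)$ and $(\bar X,\bar V)$ be square integrable, with laws $f$ and $\bar f$. In $L^2(\Omega;\rr^d)$, set $x=X-\bar X$, $v=V-\bar V$ and
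$$
F=A(V)-A(\bar V),\qquad G=D(X)-D(\bar X)+C*\rho[f](X)-C*\rho[\bar f](\bar X).
$$
We check that these vectors are admissible. For $\Lambda_1$, the conditions on $F$ follow from $(\cA)$. If $A$ is a gradient, its Jacobian is almost everywhere symmetric with spectrum in $[\alpha',\alpha]$, so $A-\alpha_+\mathrm{Id}$ is $\alpha_-$-Lipschitz. For $G$ we use the symmetrization of~\cite{BGM}. Let $Y\in L^2$ and let primes denote an independent copy. Since $C$ is odd,
\begin{align*}
\ee\,Y\cdot\big(C(X-X')-C(\bar X-\bar X')\big)&=\tfrac12\,\ee\,(Y-Y')\cdot\big(C(X-X')-C(\bar X-\bar X')\big)\\
&\leq\tfrac\gamma2\|Y-Y'\|_{2}\,\|x-x'\|_{2}\leq\gamma\|Y\|_{2}\|x\|_{2}.
\end{align*}
Hence $\|G\|_2\leq\eta\|x\|_2$.

Let $Q(x,v)=P_{11}|x|^2+2P_{12}\,x\cdot v+P_{22}|v|^2$. Then \eqref{eq:form} says that the drift of~\eqref{eq:sde} satisfies \eqref{B3} with $\lambda$ in place of $\kappa$. For two solutions driven by the same Brownian motion, this gives $\frac d{dt}\ee\,Q(Z_t-\bar Z_t)\leq-2\lambda\,\ee\,Q(Z_t-\bar Z_t)$. An optimal coupling of the initial data yields~\eqref{eq:main}. In the exceptional case $Z_t-\bar Z_t=e^{tM}(Z_0-\bar Z_0)$, which gives the factor $1+t$.

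The set of parameters $(a,c)$ in~\eqref{eq:lambda} is compact and connected. The largest real part of a root is continuous on it, and is negative at $(\alpha_+,0)$. So $\lambda>0$ if and only if no root is purely imaginary, which means $\eta<\eta_*$. In that case, for large $T$, the map $f_0\mapsto f_T$ is a strict contraction of the complete space $(\cP_2,d_2)$. It commutes with the flow, so its unique fixed point is the unique stationary solution.
\end{proof}

\begin{rem}\rm
To obtain~\eqref{eq:explicit}, note that conjugation reduces \eqref{eq:eta} to $\omega\geq0$. The second formula is then the distance from a point to a disc. For the first, let $r=\sqrt{\alpha^2-\alpha'^2}$. The set $\Lambda_1$ lies in $\{\Re a\geq\alpha',\,|\Im a|\leq r\}$ and contains the segment $\alpha'+i[-r,r]$. So the minimum over $a$ of the squared modulus is $\alpha'^2\omega^2+(|\beta-\omega^2|-r\omega)_+^2$. This agrees with the bracket in~\eqref{eq:explicit} up to the positive root $\omega_1$ of $\beta-r\omega-\omega^2$. Beyond $\omega_1$, both exceed their common value $\alpha'^2\omega_1^2$.
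\end{rem}

\section{Optimality of the rate and of the threshold}\label{s:opt}

Far from the origin the noise is negligible, so $\ell(t)$ is bounded below by the sensitivity of an ordinary differential equation. Given an odd $\eta$-Lipschitz map $G$, we set
\begin{equation}\label{eq:split}
D(x)=\frac\delta\eta\,G(x),\qquad C(x)=\frac{2\gamma}\eta\,G(x/2),
\end{equation}
with $D=C=0$ if $\eta=0$. These fields satisfy $(\cA)$, and they are gradients if $G$ is.

\begin{lem}\label{lem:scale}
Let $A$ be odd and let $D,C$ be given by~\eqref{eq:split}. Suppose that, along a sequence $R\to\infty$, the maps $A(R\,\cdot)/R$ and $G(R\,\cdot)/R$ converge locally uniformly to smooth maps $A_0$ and $G_0$. Let $\phi_t$ be the flow on $\rr^{2d}$ of
$$
x''+A_0(x')+\beta x+G_0(x)=0 .
$$
Then $\ell(t)\geq\|\nabla\phi_t(z)\|$ for all $t\geq0$ and $z\neq0$.
\end{lem}

\begin{proof}
Let $[z]$ be the uniform law on $\{z,-z\}$, and let $\psi_t$ be the flow defined by $A$ and $G$. We have $D(x)+\frac12C(0)+\frac12C(2x)=G(x)$. Hence the solution of~\eqref{eq:sde} without noise, started from $[Rz]$, has law $[\psi_t(Rz)]$. By Gronwall's lemma, the solution with noise is at an $L^2$ distance from it which, for fixed $t$, is bounded independently of $R$. Also $\psi_t(Rz)/R\to\phi_t(z)$. Taking $f_0=[Rz]$, $\bar f_0=[R\bar z]$ and letting $R\to\infty$, we get
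$$
d_2\big([\phi_t(z)],[\phi_t(\bar z)]\big)\leq\ell(t)\,d_2([z],[\bar z]).
$$
Both $z$ and $\phi_t(z)$ are nonzero. So for $\bar z$ close to $z$ this reads $|\phi_t(z)-\phi_t(\bar z)|\leq\ell(t)|z-\bar z|$.
\end{proof}

For gradient fields we shall imitate multiplication by a complex number with a rotating reflection. The next lemma places such reflections along a trajectory.

\begin{lem}\label{lem:tube}
Let $(x_s)_{-1\leq s\leq T+1}$ be a smooth injective arc in $\rr^d$, with $x'_s\neq0$, whose image is disjoint from its opposite. Let $\Pi_s$ be the orthogonal projection on $(x_s')^\perp$. Let $\Theta_s$ be a smooth family of symmetric matrices of norm at most $\varrho$, and let $0<\theta<1$. Then there is an even $\Phi\in C_c^\infty(\rr^d\setminus\{0\})$ such that $\|\nabla^2\Phi\|\leq\varrho$ everywhere and
$$
\nabla\Phi(x_s)=0,\qquad\nabla^2\Phi(x_s)=(1-\theta)\,\Pi_s\Theta_s\Pi_s,\qquad 0\leq s\leq T .
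$$
\end{lem}

\begin{proof}
We may assume $\varrho>0$. In a tubular neighbourhood of the open arc, write $y=x_s+n$ with $n\perp x'_s$, where $s$ and $n$ are smooth functions of $y$. Take a cutoff $0\leq\vartheta\leq1$, equal to $1$ on $[0,T]$ and compactly supported in $(-1,T+1)$, and set
$$
\Phi_0(y)=\tfrac12(1-\theta)\,\vartheta(s)\;n\cdot\Theta_sn .
$$
Since $\nabla n=\Pi_s$ on the arc, we have
$$
\Phi_0=O(|n|^2),\qquad\nabla\Phi_0=O(|n|),\qquad\nabla^2\Phi_0=(1-\theta)\vartheta(s)\Pi_s\Theta_s\Pi_s+O(|n|).
$$
Given a small $\eps>0$, choose a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\eps,\infty)$, with $|r\chi'(r)|+|r^2\chi''(r)|\leq\eps$. A slowly varying function of $\log r$ will do. The gradient and Hessian of $\chi(|n|)$ are $O(\eps/|n|)$ and $O(\eps/|n|^2)$. Thus $\Phi_1=\chi(|n|)\Phi_0$, extended by $0$, is smooth, has the required derivatives on the arc, and satisfies $\|\nabla^2\Phi_1\|\leq(1-\theta)\varrho+O(\eps)$. For small $\eps$ this bound is at most $\varrho$, and the support of $\Phi_1$ is disjoint from its opposite. Take $\Phi(y)=\Phi_1(y)+\Phi_1(-y)$.
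\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
For (i) and (ii), fix $a\in\Lambda$, $|c|\leq\eta$ and a root $\zeta$ of $\zeta^2+a\zeta+\beta+c$ with $\Re\zeta=-\lambda$.

\smallskip
(i) On $\rr^d=\cc\times\rr^{d-2}$ let
\begin{equation}\label{eq:linear}
A(v_1,v_2)=(av_1,\alpha_+v_2),\qquad G(x_1,x_2)=(cx_1,0).
\end{equation}
Then $(\cA)$ holds. The flow $\phi_t$ is linear and has the trajectory $x_t=(e^{\zeta t},0)$, so Lemma~\ref{lem:scale} gives $\ell(t)\geq e^{-\lambda t}$. We note that if $z=(x_0,x_0')$, $f_0=[Rz]$ and $\bar f$ is any fixed solution, then $d_2(f_t,\bar f_t)/d_2(f_0,\bar f_0)\to e^{-\lambda t}$ as $R\to\infty$. So $\lambda$ is also the best exponent in the estimate of convergence to $\mu_\infty$.

\smallskip
(ii) Write $\rr^d=\rr e_1\times\cc\times\rr^{d-3}$. Choose $h\in\cc$ with $|h|=|a-\alpha_+|$ and $h\bar\zeta=(a-\alpha_+)\zeta$. Let $\Theta_s$ and $\Xi_s$ vanish on the first and third factors and act on $\cc$ by
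$$
\Theta_sq=c\,e^{2is\Im\zeta}\,\bar q,\qquad\Xi_sq=h\,e^{2is\Im\zeta}\,\bar q .
$$
These real linear maps are symmetric, with norms at most $\eta$ and $\alpha_-$ respectively. The path $y_s=(0,e^{\zeta s},0)$ solves
\begin{equation}\label{eq:lin}
y''+(\alpha_++\Xi_s)y'+(\beta+\Theta_s)y=0 .
\end{equation}

Fix an integer $T\geq1$, a root $\nu$ of $\nu^2+\alpha_+\nu+\beta$ and a unit vector $e_2\perp e_1$. For $0<\theta<1$ let
$$
x_s=\Re(e^{\nu s})\,e_1+\theta\,\Im(e^{\nu s})\,e_2 .
$$
Since $|e^{\nu s}|$ is strictly decreasing, both arcs $(x_s)$ and $(x'_s)$ satisfy the hypotheses of Lemma~\ref{lem:tube}. Apply it to $(x_s,\Theta_s,\eta)$ and to $(x'_s,\Xi_s,\alpha_-)$, and call the resulting potentials $\Phi$ and $\Psi$. On $[0,T]$, the path $x$ solves
$$
x''+\alpha_+x'+\nabla\Psi(x')+\beta x+\nabla\Phi(x)=0 .
$$
As $\theta\to0$, the tangent lines of both arcs tend to $\rr e_1$ for all but finitely many $s$. The coefficients of the equation linearized along $x$ therefore converge boundedly and almost everywhere to those of~\eqref{eq:lin}, and its solutions converge uniformly on $[0,T]$. Consequently, for small $\theta$, the flow satisfies
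\begin{equation}\label{eq:T}
\|\nabla\phi_t(x_0,x'_0)\|\geq e^{-\lambda t}-1/T,\qquad 0\leq t\leq T .
\end{equation}

We now have one pair $(\Phi,\Psi)$ for each $T$. List these pairs in a sequence $(\Phi_j,\Psi_j)$ in which each occurs infinitely often, and set
$$
G(x)=\sum_jR_j\nabla\Phi_j(x/R_j),\qquad A(v)=\alpha_+v+\sum_jR_j\nabla\Psi_j(v/R_j).
$$
Choose $R_j$ increasing so fast that, in each sum, the terms are supported in disjoint annuli, the terms before the $j$-th are bounded by $R_j/j$, and the terms after it vanish on the ball of radius $jR_j$. Then $A$ and $G$ are smooth odd gradients and $(\cA)$ holds. For each $T$, a subsequence of the rescaled fields converges to $A_0=\alpha_+\mathrm{Id}+\nabla\Psi$ and $G_0=\nabla\Phi$. Lemma~\ref{lem:scale} and~\eqref{eq:T} give $\ell(t)\geq e^{-\lambda t}-1/T$ for all $T\geq t$, which proves (ii).

\smallskip
(iii) By~\eqref{eq:eta}, there are $a\in\Lambda_1$ and $|c|=\eta_*\leq\eta$ such that $\zeta^2+a\zeta+\beta+c$ has a root $i\omega$ with $\omega$ real. Let $\zeta'$ be the other root. Take the fields~\eqref{eq:split} and~\eqref{eq:linear}, and let $u(x,v)=v_1-\zeta'x_1\in\cc$. For any solution, $u_t=u(Z_t-\ee Z_t)$ satisfies $du_t=i\omega u_t\,dt+\sqrt2\,dW_t'$, where $W'$ is the planar Brownian motion formed by the first two coordinates of $W$. Hence
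\begin{equation}\label{eq:4t}
\ee|u_t|^2=\ee|u_0|^2+4t ,
\end{equation}
and no solution in $\cP_2$ is stationary.
\end{proof}

\section{Particle approximation}\label{s:part}

The drift of~\eqref{eq:sde} satisfies~\eqref{B1}, and it satisfies \eqref{B2} because it is affine in the measure. If $\eta<\eta_*$, it satisfies \eqref{B3} with $\kappa=\lambda/2$ by Section~\ref{s:long}. So Theorem~\ref{th:chaos} follows from Theorem~\ref{th:gen}, which we now prove. Throughout this section, $K$ denotes constants with the dependence stated there, and
$$
\eps_k=\frac{k^2}{N^2}+\frac{k^{p/2}}{N^{p-1}} .
$$

Split the drift felt by the particles into its mean and its fluctuation:
$$
\bar b_t(z)=\ee\,b(z,\mu^N_t),\qquad\xi_t(z)=b(z,\mu^N_t)-\bar b_t(z).
$$
The field $\xi_t$ is centred and $2L$-Lipschitz, and it takes values in the range of $\sigma$. Its size is $N^{-1/2}$. As observed in~\cite{Lacker}, the law of $k$ particles only depends on the conditional expectation of the drift given these particles. In~\cite{Lacker,LL,AL} this is estimated through a hierarchy of entropies, whose iteration requires the smallness condition. We estimate it directly: a change of measure with density close to $1$ makes the $k$ particles independent of the data of all the others. Girsanov transforms acting on a few particles were used for another purpose in~\cite{JTT}.

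\medskip

Extend $Q$ to $(\rr^m)^N$ by summation and to $L^2$ by expectation. Call a field $g$ \emph{dissipative} if $\langle g(z)-g(z'),z-z'\rangle_Q\leq-\kappa Q(z-z')$. In any of these spaces, if $y'=g+u$ with $\langle g_s,y_s\rangle_Q\leq-\kappa Q(y_s)$ for all $s$, then
\begin{equation}\label{eq:gron}
|y_t|\leq Ke^{-\kappa t}|y_0|+K\,\cI|u|(t),\qquad\text{where }\ \cI a(t)=\int_0^te^{-\kappa(t-s)}a(s)\,ds .
\end{equation}
Applying~\eqref{B3} on a uniform probability space with $N$ points shows that the drift $b^N$ of the particle system is dissipative. It is also $2L$-Lipschitz. Each $b(\cdot,\mu)$ is dissipative too: take $(Z,\bar Z)=(z,z')$ with probability $\theta$ and $Z=\bar Z$ of law $\mu$ otherwise, divide by $\theta$ and let $\theta\to0$. Hence $\bar b_t$ is dissipative.

The noise is additive, so the particle system is a pathwise defined function of the independent variables $\omega_j=(Z^j_0,W^j)$. We first bound the influence of each of them.

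\begin{lem}\label{lem:infl}
For each $t$ there is a function $U\geq0$ with $\ee\,U(\omega_1)^p\leq K$ and the following property. If $\tilde Z$ is the system obtained by replacing $\omega_j$ with $\tilde\omega_j$, then
$$
\sum_{l=1}^N|Z^l_t-\tilde Z^l_t|\leq U(\omega_j)+U(\tilde\omega_j),\qquad
|Z^i_t-\tilde Z^i_t|\leq\frac{U(\omega_j)+U(\tilde\omega_j)}N\quad\text{for }i\neq j .
$$
\end{lem}

\begin{proof}
Let $dO^j=-O^jdt+\sigma dW^j$ with $O^j_0=0$, and define $\tilde O^j$ likewise. Let $\Delta=Z-\tilde Z$. Let $o\in(\rr^m)^N$ have $j$-th component $O^j-\tilde O^j$ and all other components zero. Then $y=\Delta-o$ solves
$$
y'=\big[b^N(Z)-b^N(Z-y)\big]+\big[b^N(\tilde Z+o)-b^N(\tilde Z)+o\big].
$$
By~\eqref{eq:gron}, $|\Delta_t|\leq Ka(t)$, where $a(t)=e^{-\kappa t}|\Delta^j_0|+|o_t|+\cI|o|(t)$.

The drift of the other $N-1$ particles is dissipative when particle $j$ is held fixed. Moving that particle by $\Delta^j$ changes each component of this drift by at most $L|\Delta^j|/N$. So \eqref{eq:gron} gives $(\sum_{i\neq j}|\Delta^i|^2)^{1/2}\leq KN^{-1/2}\,\cI a$. By the Cauchy-Schwarz inequality,
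$$
N\,d_1(\mu^N,\tilde\mu^N)\leq\sum_l|\Delta^l|\leq K(a+\cI a).
$$
A third use of~\eqref{eq:gron}, for one particle $i\neq j$ in the field $b(\cdot,\mu^N_t)$, gives $|\Delta^i|\leq KN^{-1}(\cI a+\cI^2a)$. We may therefore take
$$
U(\omega_j)=K\Big(|Z^j_0|+|O^j_t|+\int_0^te^{-\kappa(t-s)/2}|O^j_s|\,ds\Big),
$$
whose moment of order $p$ is bounded uniformly in $t$.
\end{proof}

Set $\bar U_j=U(\omega_j)+\ee\,U(\omega_j)$, and let $\ee_J$ denote integration over $(\omega_j)_{j\in J}$. To work with only three moments, we measure fluctuations with
$$
\varphi(z)=\frac{|z|^4}{1+|z|^2},\qquad\text{so that}\qquad\tfrac12\min(|z|^2,|z|^4)\leq\varphi(z)\leq\min(|z|^2,|z|^4).
$$
This is a convex increasing function of $|z|^2$, hence a convex function of $z$. It satisfies $\varphi(cz)\leq c^4\varphi(z)$ for $c\geq1$, and $\varphi(z+z')\leq8\varphi(z)+8\varphi(z')$.

\begin{lem}\label{lem:fluct}
Let $\hat\xi_t(z)=\ee_{\{1,\dots,k\}}\xi_t(z)$. For all $t$,
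$$
\sup_z\ee\,\varphi\big(\sqrt k\,\xi_t(z)\big)+\ee\,\varphi\big(\sqrt k\,\xi_t(Z^1_t)\big)\leq K\eps_k,\qquad
\ee\big|\xi_t(Z^1_t)-\hat\xi_t(Z^1_t)\big|^2\leq\frac{Kk}{N^2}.
$$
\end{lem}

\begin{proof}
Let $\Psi$ be a function of $(\omega_j)_{j\in J}$ which changes by at most $K(U(\omega_j)+U(\tilde\omega_j))/N$ when one $\omega_j$ is replaced with $\tilde\omega_j$. We claim that
\begin{equation}\label{eq:mart}
\ee_J|\Psi-\ee_J\Psi|^2\leq\frac{K|J|}{N^2},\qquad\ee_J\,\varphi\big(\sqrt k(\Psi-\ee_J\Psi)\big)\leq K\eps_k .
\end{equation}
Reveal the variables one at a time. Then $\Psi-\ee_J\Psi$ is a sum of martingale differences $m_j$ with $|m_j|\leq K\bar U_j/N$, which gives the first bound.

For the second, let $r=N/\sqrt k$. Write $m_j=m_j'+m_j''$, where $m'_j$ and $m''_j$ are $m_j\one_{\bar U_j\leq r}$ and $m_j\one_{\bar U_j>r}$, each minus its conditional expectation given the past. By orthogonality,
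$$
k\,\ee\Big|\sum m''_j\Big|^2\leq\frac{Kk}N\,\ee\big[\bar U_1^2\one_{\bar U_1>r}\big]\leq\frac{Kk}N\,r^{2-p}\leq K\eps_k .
$$
By Burkholder's inequality and the independence of the $\bar U_j$,
$$
k^2\,\ee\Big|\sum m'_j\Big|^4\leq\frac{Kk^2}{N^4}\,\ee\Big(\sum_j\big(1+\bar U_j^2\one_{\bar U_j\leq r}\big)\Big)^2\leq\frac{Kk^2}{N^4}\big(N^2+Nr^{4-p}\big)=K\eps_k .
$$
This proves~\eqref{eq:mart}. By Lemma~\ref{lem:infl} and~\eqref{B1}, it applies to $\xi_t(z)$ for fixed $z$, which bounds the supremum in the statement. It also applies to $Z^1_t$ when $1\notin J$.

Now let $1\in J$ and $J'=J\setminus\{1\}$. Write $\xi^J(z)=\ee_J\xi_t(z)$ and $\hat z=\ee_{J'}Z^1_t$. Then
$$
|\xi_t(Z^1_t)-\xi^J(Z^1_t)|\leq4L|Z^1_t-\hat z|+|\xi_t(\hat z)-\xi^{J'}(\hat z)|+\sup_z|\xi^{J'}(z)-\xi^J(z)| .
$$
The point $\hat z$ does not depend on $(\omega_j)_{j\in J'}$. So the first two terms are controlled by~\eqref{eq:mart} for $J'$, the other variables being frozen. The third is at most $K\bar U_1/N$. The two remaining bounds follow by taking $J=\{1,\dots,N\}$, for which $\xi^J=0$, and $J=\{1,\dots,k\}$.
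\end{proof}

The next lemma turns a perturbation of the drift into a shift of the noise, whose cost forgets the remote past. The interpolation used in its proof is familiar from couplings by change of measure, see~\cite{GW}.

Call \emph{reference drift} a deterministic continuous field $g_s(z)$ which is $L$-Lipschitz and dissipative in $z$ and, in the kinetic case, has $x$-component $v$. For a continuous path $w$, let $S^g_t(z,w)$ be the solution at time $t$ of $dY=g_s(Y)ds+\sigma\,dw$ with $Y_0=z$.

\begin{lem}\label{lem:control}
Let $g$ be a reference drift. On a filtered space, let $dZ=(g_s(Z)+u_s)ds+\sigma\,dW$, where $u$ is progressive, locally square integrable, and takes values in the range of $\sigma$. For each $t$ there is a progressive process $h$ on $[0,t]$ such that $Z_t=S^g_t(Z_0,W+\int_0^\cdot h_s\,ds)$ and
$$
|Z_t-S^g_t(Z_0,W)|^2+\int_0^t|h_s|^2ds\leq K\int_0^te^{-\kappa(t-s)}|u_s|^2ds .
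$$
\end{lem}

\begin{proof}
Let $Y_s=S^g_s(Z_0,W)$ and $\Delta=Z-Y$. By~\eqref{eq:gron}, $|\Delta|^2\leq K\cI(|u|^2)$. Also $|\Delta'|\leq L|\Delta|+|u|$. If $t\leq1$, define $h$ by $\sigma h=u$.

If $t>1$, take a function $\chi$ vanishing on $[0,t-1]$, with $\chi(t)=1$, $\chi'(t)=0$ and a $C^2$ norm independent of $t$. Set $\Upsilon=\chi\Delta$ in the elliptic case, and $\Upsilon=(\chi\Delta^x,\chi\Delta^v+\chi'\Delta^x)$ in the kinetic case. Then $Y+\Upsilon$ starts at $Z_0$, ends at $Z_t$, and solves the reference equation driven by $W+\int h$, where
$$
\sigma h_s=\Upsilon'_s+g_s(Y_s)-g_s(Y_s+\Upsilon_s).
$$
In the kinetic case the $x$-component of the right-hand side is $(\Upsilon^x)'-\Upsilon^v=0$, so $h$ is well defined. Finally $h$ vanishes before $t-1$, and $|h|\leq K(|\Delta|+|u|)$.
\end{proof}

We come to the main estimate.

\begin{prop}\label{pr:key}
Let $\bZ=(Z^1_t,\dots,Z^k_t)$. Then $\ k\,\ee\big|\ee[\xi_t(Z^1_t)\,|\,\bZ]\big|^2\leq K\eps_k$.
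\end{prop}

\begin{proof}
Let $\cE$ be the $\sigma$-field generated by $(\omega_j)_{j>k}$, and let $\zeta=\sqrt k\,\hat\xi_t$. This random field is $\cE$-measurable and centred at each point. By Lemma~\ref{lem:fluct} and Jensen's inequality,
\begin{equation}\label{eq:zeta}
\sup_z\ee\,\varphi(\zeta(z))+\ee\,\varphi(\zeta(Z^1_t))\leq K\eps_k .
\end{equation}
Let $\psi$ be a Borel function such that $\psi(\bZ)=\ee[\zeta(Z^1_t)\,|\,\bZ]$. By the last bound of Lemma~\ref{lem:fluct}, it is enough to show that $\ee|\psi(\bZ)|^2\leq K\eps_k$.

\smallskip
{\it Step 1. A change of measure.}
Let $\mathcal F_s$ be generated by $\cE$, by $Z_0^1,\dots,Z_0^k$, and by $\mathbf W=(W^1,\dots,W^k)$ up to time $s$. The particle system is adapted to this filtration, and $\mathbf W$ is a Brownian motion in it. Apply Lemma~\ref{lem:control} to each particle $i\leq k$, with $g=\bar b$ and $u_s=\xi_s(Z^i_s)$. We obtain $h=(h^1,\dots,h^k)$ with
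$$
I:=\int_0^t|h_s|^2ds\leq K\int_0^t\kappa e^{-\kappa(t-s)}\,\frac1k\sum_{i=1}^k\big|\sqrt k\,\xi_s(Z^i_s)\big|^2ds .
$$
Jensen's inequality for $r\mapsto r^2/(1+r)$, exchangeability and Lemma~\ref{lem:fluct} give $\ee\min(I,1)^2\leq K\eps_k$.

Let $R_s=\exp(-\int_0^sh\cdot d\mathbf W-\frac12\int_0^s|h|^2)$. Let $\tau$ be the first time at which $|R_s-1|=1/2$, or $t$ if there is none, and write $R=R_\tau$. Let $\tau'$ be the first time at which $\int_0^s|h|^2=1$, or $t$ if there is none. By the Burkholder-Davis-Gundy inequality,
\begin{equation}\label{eq:R}
\ee(R-1)^4\leq\pp(I\geq1)+\ee(R_{\tau\wedge\tau'}-1)^4\leq K\,\ee\min(I,1)^2\leq K\eps_k .
\end{equation}
In particular the event $E=\{\tau<t\}$ has probability at most $16\,\ee(R-1)^4\leq K\eps_k$.

The probability measure $\mathbb Q=R\,\pp$ agrees with $\pp$ on $\mathcal F_0$. By Girsanov's theorem, $\tilde{\mathbf W}=\mathbf W+\int_0^{\cdot\wedge\tau}h$ is under $\mathbb Q$ a Brownian motion independent of $\mathcal F_0$. Therefore, under $\mathbb Q$, the vector $\tilde\bZ$ with components $\tilde Z^i=S^{\bar b}_t(Z^i_0,\tilde W^i)$, $i\leq k$, is independent of $\cE$. Outside $E$ it equals $\bZ$.

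\smallskip
{\it Step 2. Duality.}
Let $\psi_1=\psi/\max(1,|\psi|)$. Since $|\psi-\psi_1|^2\leq2\varphi(\psi)$, Jensen's inequality and~\eqref{eq:zeta} give $\ee|(\psi-\psi_1)(\bZ)|^2\leq K\eps_k$. By the independence obtained in Step 1,
\begin{equation}\label{eq:indep}
\ee\big[R\,\psi_1(\tilde\bZ)\cdot\zeta(\tilde Z^1)\big]=0,\qquad\ee\big[R\,\varphi(\zeta(\tilde Z^1))\big]\leq\sup_z\ee\,\varphi(\zeta(z))\leq K\eps_k .
\end{equation}
Using $|\psi_1|^2\leq\psi_1\cdot\psi$, the identity in~\eqref{eq:indep} and $|\psi_1|\leq1$, we get
\begin{align*}
\ee|\psi_1(\bZ)|^2&\leq\ee\big[\psi_1(\bZ)\cdot\zeta(Z^1_t)\big]\\
&=\ee\big[(1-R)\,\psi_1(\bZ)\cdot\zeta(Z^1_t)\big]+\ee\Big[R\,\one_E\big(\psi_1(\bZ)\cdot\zeta(Z^1_t)-\psi_1(\tilde\bZ)\cdot\zeta(\tilde Z^1)\big)\Big]\\
&\leq\tfrac12\ee|\psi_1(\bZ)|^2+\tfrac12\ee\big[(1-R)^2|\zeta(Z^1_t)|^2\big]+\ee\Big[R\,\one_E\big(|\zeta(Z^1_t)|+|\zeta(\tilde Z^1)|\big)\Big].
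\end{align*}
For any vector $y$, distinguishing the cases $|y|\leq1$ and $|y|>1$ shows that
$$
(1-R)^2|y|^2\leq(1-R)^4+2\varphi(y),\qquad\one_E|y|\leq\one_E+2\varphi(y).
$$
Since $R\leq3/2$, the last two expectations above are at most $K\eps_k$, by \eqref{eq:zeta}, \eqref{eq:R} and~\eqref{eq:indep}. Hence $\ee|\psi_1(\bZ)|^2\leq K\eps_k$.
\end{proof}

To conclude we use two known results.
\begin{itemize}
\item The mimicking theorem~\cite[Corollary 3.7]{BS}. Let $dY=a_s\,ds+\Sigma\,dW$, with $\Sigma$ constant, $a$ adapted and $\ee\int_0^t|a_s|ds<\infty$ for all $t$. Then there is a measurable $\hat a$, with $\hat a(s,Y_s)=\ee[a_s|Y_s]$ for almost every $s$, such that the equation $d\hat Y=\hat a(s,\hat Y)ds+\Sigma\,d\hat W$ has a weak solution with the same time marginals as $Y$.
\item F\"ollmer's entropy bound, in the form of~\cite[Proposition 1]{Lehec}, applied conditionally on $Z_0$. If $W$ is a Brownian motion on a filtered space, $Z_0$ is measurable at time $0$ and $h$ is progressive on $[0,t]$, then the law of $(Z_0,W+\int h)$ has entropy at most $\frac12\ee\int_0^t|h|^2$ relative to that of $(Z_0,W)$.
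\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
{\it Step 1. Comparison with independent particles.}
Apply the mimicking theorem to the first $k$ particles. By Proposition~\ref{pr:key} and exchangeability, $f^{(k,N)}_t$ is the law at time $t$ of a process with initial law $f_0^{\otimes k}$ such that
$$
d\hat Z^i=\big(\bar b_s(\hat Z^i)+\hat u^i_s\big)ds+\sigma\,d\hat W^i,\qquad\sum_{i=1}^k\ee|\hat u^i_s|^2\leq K\eps_k\quad\text{for almost every }s,
$$
with $\hat u^i$ in the range of $\sigma$. Let $g$ be a reference drift, and let $\nu^g_t$ be the law of $S^g_t(Z^1_0,W^1)$. Apply Lemma~\ref{lem:control} to each $\hat Z^i$, with $u=\hat u^i+(\bar b-g)(\hat Z^i)$. The first term in that lemma bounds the Wasserstein distance. The second bounds the entropy, by F\"ollmer's bound and because relative entropy does not increase under the map $S_t^g$. Thus
\begin{equation}\label{eq:ref}
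d_2\big(f^{(k,N)}_t,(\nu^g_t)^{\otimes k}\big)^2+H\big(f^{(k,N)}_t\,\big|\,(\nu^g_t)^{\otimes k}\big)\leq K\Big(\eps_k+k\sup_{s,z}|\bar b_s(z)-g_s(z)|^2\Big).
\end{equation}
In particular $\nu_t=\nu_t^{\bar b}$ satisfies $d_2(f^{(1,N)}_t,\nu_t)^2\leq K\eps_1$.

\smallskip
{\it Step 2. The bias.}
Let $M_j=\ee[\mu^N_t|\omega_1,\dots,\omega_j]$, so that $M_0=f^{(1,N)}_t$ and $M_N=\mu^N_t$. Lemma~\ref{lem:infl} and Kantorovich duality give $d_1(M_j,M_{j-1})\leq\bar U_j/N$. Applying~\eqref{B2} conditionally on $\omega_1,\dots,\omega_{j-1}$ and summing over $j$, we obtain $|\bar b_t(z)-b(z,f^{(1,N)}_t)|\leq K/N$. With Step 1 and~\eqref{B1}, this gives
$$
\sup_{t,z}|\bar b_t(z)-b(z,\nu_t)|^2\leq K\eps_1 .
$$
So the process $S^{\bar b}_t(Z^1_0,W^1)$, whose law is $\nu_t$, solves the nonlinear equation up to an error $K\sqrt{\eps_1}$ in the drift. Compare it with $\bar Z^1$, using~\eqref{B3} and \eqref{eq:gron} in $L^2$. We get $d_2(\nu_t,f_t)^2\leq K\eps_1$, and hence
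\begin{equation}\label{eq:bias}
\sup_{t,z}|\bar b_t(z)-b(z,f_t)|^2\leq K\eps_1 .
\end{equation}

\smallskip
{\it Step 3. Conclusion.}
Take $g_s=b(\cdot,f_s)$, for which $\nu^g_t=f_t$. Since $k\eps_1\leq\eps_k$, the first bound in~\eqref{eq:chaos} follows from \eqref{eq:ref} and~\eqref{eq:bias}. For the second, apply Lemma~\ref{lem:control} to $Z^1$ with $u=(\xi+\bar b-g)(Z^1)$. Lemma~\ref{lem:fluct} with $k=N$ gives $\ee|\xi_s(Z^1_s)|^2\leq K/N$, and $\eps_1\leq2/N$. So $\ee|u_s|^2\leq K/N$, which completes the proof.
\end{proof}

\section{Optimality of the particle approximation}\label{s:lower}

The examples are linear. The empirical mean of the particles then solves the equation without interaction, driven by $\bar W=\frac1N\sum_jW^j$. The deviation of particle $i$ from this mean solves the equation in which $C$ is added to the confinement, driven by $W^i-\bar W$. The latter noises are independent of $\bar W$.

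\begin{proof}[Proof of Proposition~\ref{pr:lower}]
(i) The $1$-Lipschitz function $k^{-1/2}\sum_{i\leq k}x_i$ is a centred Gaussian variable under both $f_t^{\otimes k}$ and $f^{(k,N)}_t$. As $t\to\infty$, its variances tend respectively to
$$
s^2=\frac1{\alpha(\beta+\gamma)}\qquad\text{and}\qquad\Big(1-\frac kN\Big)s^2+\frac kN\,\frac1{\alpha\beta}=s^2\Big(1+\frac{\gamma k}{\beta N}\Big).
$$
The squared Wasserstein distance and the relative entropy between these two Gaussian laws are both at least $c\,k^2/N^2$.

\smallskip
(ii) Let $M_\gamma=\left(\begin{smallmatrix}0&1\\-\beta-\gamma&-\alpha\end{smallmatrix}\right)$, and fix $t>0$ such that $\theta=|(e^{tM_0}-e^{tM_\gamma})(1,0)^T|>0$. Take a rapidly increasing sequence of integers $N_n$ and set
$$
R_n=N_n\log N_n,\qquad q_n=\frac1{R_n^p\log N_n}.
$$
We require $R_{n-1}=o(\log N_n)$, $\sum q_n\leq1$ and $\sum_{l\geq n}q_l\leq2q_n$. Let $f_0$ give mass $q_n/2$ to each of the points $(\pm R_n,0)$, and the remaining mass to the origin. Its moment of order $p$ is $\sum1/\log N_n<\infty$.

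Up to centred Gaussian terms independent of the initial data, $\bar Z^1_t$ and $Z^1_t$ are respectively equal to
$$
e^{tM_\gamma}Z^1_0\qquad\text{and}\qquad e^{tM_\gamma}Z^1_0+\frac1N\sum_{j=1}^N(e^{tM_0}-e^{tM_\gamma})Z^j_0 .
$$
For independent symmetric vectors $Y_j$, L\'evy's inequality states that $\pp(\max_j|Y_j|\geq r)\leq2\,\pp(|\sum_jY_j|\geq r)$. So for $N=N_n$ and $n$ large,
$$
\pp\big(|Z^1_t|\geq\theta\log N\big)\geq\tfrac12\big(1-(1-q_n)^{N-1}\big)\geq\frac{Nq_n}4,
$$
whereas
$$
\pp\big(|\bar Z^1_t|\geq\tfrac\theta2\log N\big)\leq2q_n+e^{-c(\log N)^2}\leq3q_n .
$$
It follows that $d_2(f^{(1,N)}_t,f_t)^2\geq Nq_n/8$ for large $n$. The entropy obeys the same bound, because the variational formula gives $H(\mu|\nu)\geq\mu(E)-2\nu(E)$ for every set $E$. Finally $Nq_n=N^{1-p}(\log N)^{-p-1}$, which proves (ii).

\smallskip
(iii) Take the fields and the linear form $u$ from the proof of Theorem~\ref{th:opt}(iii). The empirical mean solves the linear equation in which $c$ is replaced by $\delta c/\eta$. Since $\gamma>0$, this number has modulus less than $\eta_*$, so the mean is bounded in $L^2$ uniformly in time. The computation leading to~\eqref{eq:4t}, applied to the deviation from the mean, then gives
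$$
\ee|u(Z^1_t)|^2\leq4t\Big(1-\frac1N\Big)+K,\qquad\text{while}\qquad\int|u|^2df_t=4t .
$$
The difference of the square roots of these two second moments tends to infinity with $t$. Since $u$ is Lipschitz, so does $d_2(f^{(1,N)}_t,f_t)$.
\end{proof}

\end{document}
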